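\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\I}{Im}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Riemann Hypothesis forces asymptotic multiplicativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F(s)=\sum_{n\ge1}a_n/n^s$ with $a_1=1$ and $a_n\ll n^\eps$, and suppose that $F$
is of finite order and has no zeros in $\R s>1/2$. We assume no periodicity, functional
equation or automorphy. We prove that the coefficients must be multiplicative up to a
power saving. For example, the sum of $|a_{pq}-a_pa_q|$ over primes $p,q\le x$ is
$O(x^{11/6+\eps})$, and the exponent $11/6$ is best possible. If $a_n$ is bounded and
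$|a_n|$ does not have mean zero, then $F$ is an Euler product times a factor whose
logarithm converges absolutely on $\R s=1$. This becomes false if $1/2$ is replaced by
any larger number.
\end{abstract}

\section{Introduction}

The Riemann Hypothesis is expected to hold for the standard L-functions. It is known to
fail for many Dirichlet series that resemble them in everything except the Euler
product. This raises the following

\begin{question}
Must a Dirichlet series that satisfies the Ramanujan bound, and has no zeros in
$\R s>1/2$, be essentially an Euler product?
\end{question}

Saias and Weingartner \cite{SW} answered this for periodic coefficients. Here we treat
arbitrary coefficients.

Throughout, $p$ and $q$ are primes, and
\[
F(s)=\sum_{n\ge1}\frac{a_n}{n^s},\qquad a_1=1,\qquad
a_n\ll_\eps n^\eps\ \text{ for all }\eps>0 .
\]
For $\R s$ large we write $\log F(s)=\sum_{n\ge2}b_n/n^s$, and we put
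$\Lambda_F(n)=b_n\log n$. Thus $b_p=a_p$, and $b_{pq}=a_{pq}-a_pa_q$ for $p\ne q$. The
series $F$ has an Euler product exactly when $\Lambda_F$ is supported on prime powers.
Let $\tau(n)$ be the number of divisors of $n$. Let $P^+(n)$ be its largest prime factor,
with $P^+(1)=1$, and let $P_2(n)=P^+(n/P^+(n))$ be the second largest.

Let $\theta\ge1/2$. We say that $F$ is \emph{of finite order to the right of $\theta$} if
it continues meromorphically to $\R s>\theta$ and, in each half-plane
$\R s\ge\sigma>\theta$, has finitely many poles and grows at most polynomially as
$|\I s|\to\infty$. Let $N_F(\sigma,T)$ count the zeros with $\R s>\sigma$ and
$|\I s|\le T$. We say that such an $F$ \emph{has few zeros to the right of $\theta$} if,
for each $\sigma>\theta$, one of the following holds:
\begin{enumerate}
\item[(a)] $N_F(\sigma,T)\ll_A T/(\log T)^A$ for every $A$;
\item[(b)] $\int_{T_0}^T|F(\sigma+it)|^2dt\ll T$ for some $T_0$, and
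$\liminf_{T\to\infty}N_F(\sigma,T)/T=0$.
\end{enumerate}
For $\theta=1/2$ this is implied by the Riemann Hypothesis for $F$.

Our first result says that $\Lambda_F$ is concentrated on small multiples of primes.

\begin{theorem}\label{thm1}
Suppose that $F$ has few zeros to the right of $1/2$. Let $x\ge2$ and $y\ge1$.
\begin{enumerate}
\item[(i)] For every $\eps>0$,
\[
\sum_{\substack{n\le x\\ P_2(n)>y}}|\Lambda_F(n)|\ll\frac{x^{1+\eps}}{y^{1/6}}
\quad\text{and}\quad
\sum_{\substack{n\le x\\ p\mid n\,\Rightarrow\,p>y}}
\Bigl|a_n-\prod_{p^j\|n}a_{p^j}\Bigr|\ll\frac{x^{1+\eps}}{y^{1/6}} .
\]
\item[(ii)] If $a_n\ll\tau(n)^A$ for some $A$, the first sum is
$\ll x\,y^{-1/6}(\log 2y)^6$.
\end{enumerate}
\end{theorem}

For products of two primes, a smaller zero-free half-plane is enough.

\begin{theorem}\label{thm2}
Let $1/2\le\theta\le3/4$. If $F$ has few zeros to the right of $\theta$, then for every
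$\eps>0$,
\[
\sum_{p,q\le x}|a_{pq}-a_pa_q|\ll x^{3/2+2\theta/3+\eps}.
\]
\end{theorem}

In particular, if the $a_n$ are integers and $\theta<3/4$, then $a_{pq}=a_pa_q$ for
almost all pairs of primes.

We obtain a true Euler product when the coefficients are as large as a multiplicative
majorant allows. For a multiplicative function $M$ with $0\le M(n)\le\tau(n)^A$, put
$\Pi(x)=\prod_{p\le x}(1+M(p)/p)$. The standard upper bound for $\sum_{n\le x}M(n)$ is
$O(x\Pi(x)/\log x)$.

\begin{theorem}\label{thm3}
Suppose that $a_n\ll M(n)$ with $M$ as above, and that $F$ has few zeros to the right
of $1/2$. Then either $\sum_{n\le x}|a_n|=o(x\Pi(x)/\log x)$, or
\begin{equation}\label{euler}
\sum_{n\text{ composite}}\frac{|b_n|}{n}<\infty
\qquad\text{and}\qquad
\sum_p\frac{\bigl|M(p)-|a_p|\bigr|}{p}<\infty .
\end{equation}
\end{theorem}

The case $M=1$ gives the statement we were aiming for.

\begin{corollary}
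Let $(a_n)$ be bounded, with $\limsup x^{-1}\sum_{n\le x}|a_n|>0$, and let $F$ be of
finite order to the right of $1/2$. Suppose that $F$ is not of the form
\[
F(s)=H(s)\prod_p\Bigl(1-\frac{g(p)}{p^s}\Bigr)^{-1},\qquad |g(p)|=1,
\]
where the Dirichlet series of $\log H$ converges absolutely on $\R s=1$. Then $F$ has
infinitely many zeros in $\R s>\sigma$ for some $\sigma>1/2$. If moreover $F$ has bounded
mean square on every line to the right of $1/2$, as in \textup{(b)}, then
$N_F(\sigma,T)\gg T$ for some $\sigma>1/2$ and all large $T$.
\end{corollary}

Finally, the exponents and the abscissa $1/2$ cannot be improved.

\begin{theorem}\label{thm4}
\begin{enumerate}
\item[(i)] Let $1/2\le\theta\le3/4$. There is an $F$ with $|a_n|\le1$ that is
holomorphic, zero-free and of finite order to the right of $\theta$, and for which the
sum in Theorem \ref{thm2} is $\gg x^{3/2+2\theta/3}(\log x)^{-4}$ for all large $x$. The
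case $\theta=1/2$ shows that $1/6$ cannot be increased in Theorem \ref{thm1}.
\item[(ii)] Let $\theta>1/2$. There is an $F$ with $a_n\in\{0,\pm1\}$ that is holomorphic
and satisfies $|F(s)-1|\le1/2$ in $\R s>\theta$, and for which the conclusions of
Theorem \ref{thm1} and of Theorem \ref{thm3} (with $M=1$) are false.
\end{enumerate}
\end{theorem}

\begin{remark}
The analytic hypotheses are used only to prove that $b_n\ll n^{\theta+\eps}$ (Lemma
\ref{lem1}), so Theorems \ref{thm1}--\ref{thm3} hold whenever this bound does. Selberg's
Euler product axiom \cite{Sel} has two parts: $b_n$ is supported on prime powers, and
$b_n\ll n^\vartheta$ for some $\vartheta<1/2$. Thus the second part and the Ramanujan
bound already imply an approximate form of the first. Examples at the end of
Section 6 show that the exact form does not follow.
\end{remark}

Zeros caused by the absence of an Euler product were first found by Davenport and
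Heilbronn \cite{DH}. Kaczorowski and Kulas \cite{KK} used universality to find such zeros
in the critical strip for combinations of Dirichlet L-functions, and Saias and
Weingartner \cite{SW} reached the half-plane $\R s>1$. Booker and Thorne \cite{BT}
extended the latter result to polynomials in automorphic L-functions, and Righetti
\cite{Ri} to combinations of Euler products satisfying orthogonality conditions. Farmer
\cite{Fa} discusses what these results say about the role of the Euler product.

In \cite{KK,SW,BT,Ri} the series is a polynomial in finitely many Euler products, and
the proofs make those products take independent values. For such series these papers give
an exact factorization and locate the zeros more precisely than we do. A general sequence
has no such decomposition, and we know of no earlier theorem that deduces
multiplicativity from the location of the zeros in this generality.

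We follow Bohr in regarding $F$ as a function of one variable for each prime. The model
for the proof is Hadamard's theorem that a zero-free entire function of order less than
two is the exponential of a linear function. The main new step, Lemma \ref{lem2}, is a
quantitative version of this in many variables. It loses nothing beyond logarithms, as
Theorem \ref{thm4} shows. For polynomials with nonnegative coefficients, zero-free regions
have been used to bound correlations and cumulants; see \cite{AASV,CLV,MS}. Here no
positivity is available. We pass from functions back to coefficients by an inequality of
Helson \cite{He}. Lemma \ref{lem5} is a variant of a theorem of Balasubramanian, Calado
and Queff\'elec \cite{BCQ}, and the example in Theorem \ref{thm4}(ii) is the random form
of a construction of Bohnenblust and Hille \cite{BH}.

\section{Preparation for Theorems 1 and 2}

Implied constants may depend on $F$, $\theta$ and $\eps$ unless we call them absolute. The
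first lemma is a form of Landau's formula.

\begin{lemma}\label{lem1}
If $F$ has few zeros to the right of $\theta$, then
\begin{equation}\label{bn}
b_n\ll n^{\theta+\eps}\qquad\text{for all }\eps>0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\sigma>\theta$. Choose $c>\sigma$ with $\sum_{n\ge2}|a_n|n^{-c}<1/2$, so that
$\sum|b_n|n^{-c}<\infty$. Fix $T_0\ge2$ above the ordinates of all poles in a slightly
larger half-plane than $\R s\ge\sigma$, and let $T>2T_0$. We assume that $T_0$ and $T$ are
not ordinates of zeros. Define $\log F$ by horizontal continuation from $\R s=c$, and put
$Z=N_F(\sigma,T)+\log T$.

Jensen's formula and the Borel--Carath\'eodory lemma give
$\int_\sigma^c|\log F(u+iT)|\,du\ll\log T$; see \cite[Lemma 6.3]{MV}. For $x>0$, integrate
$x^s\log F(s)$ around the rectangle $[\sigma,c]\times[T_0,T]$, cut horizontally from each
zero to the left edge, as in Littlewood's lemma \cite[\S9.9]{Ti}. Each cut contributes
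$O(x^\sigma+x^c)$, so
\[
\int_{T_0}^Tx^{\sigma+it}\log F(\sigma+it)\,dt
=\int_{T_0}^Tx^{c+it}\log F(c+it)\,dt+O\bigl((x^\sigma+x^c)Z\bigr).
\]
By termwise integration, the integral on the right is $Tb_n+O(n^{c+1})$ for $x=n\ge2$, and
$O(1)$ for $x=1$ and $x=1/n$. Combining $x=n$ with the conjugate of $x=1/n$ gives
\[
2\int_{T_0}^Tn^{it}\log|F(\sigma+it)|\,dt=Tb_nn^{-\sigma}+O(n^{c+1}Z).
\]
The case $x=1$ gives $\int\bigl|\log|F|\bigr|=2\int\log^+|F|+O(Z)$. Hence
\[
|b_n|n^{-\sigma}\le\frac4T\int_{T_0}^T\log^+|F(\sigma+it)|\,dt
+O\Bigl(\frac{n^{c+1}Z}{T}\Bigr).
\]
In case (a), take $\log T\asymp n^\eps$ and $A=(c+1)/\eps$, to get
$b_n\ll n^{\sigma+\eps}$. In case (b), let $T\to\infty$ along a sequence with $Z=o(T)$, to
get $b_n\ll n^\sigma$.
\end{proof}

Given finitely many primes and a variable $z_p$ for each of them, we write
$z^n=\prod_pz_p^{v_p(n)}$ for $n$ composed of these primes, and
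\[
f(z)=\sum_na_nz^n,\qquad L(z)=\sum_nb_nz^n .
\]
Under \eqref{bn}, the series $L$ converges absolutely for $|z_p|<p^{-\theta}$. In this
polydisc $f=e^L$, so $f$ has no zeros there.

We shall often use Carath\'eodory's inequality: if $\phi$ is holomorphic near a closed
unit polydisc and $\R\phi\le A$ on it, then each non-constant Taylor coefficient of $\phi$
has modulus at most $2(A-\R\phi(0))$. Indeed, up to sign it is twice a Fourier coefficient
of the nonnegative function $A-\R\phi$ on the torus.

In the next lemma $\alpha$ and $\beta$ are multi-indices.

\begin{lemma}\label{lem2}
Let $16\le N\le N'$, $\Gamma\ge1$ and $0<W\le\sqrt N/30$. Let
$G(z,w)=\sum c_{\alpha\beta}z^\alpha w^\beta$ be a power series in $z\in\mathbb C^N$ and
$w\in\mathbb C^{N'}$ such that
\begin{enumerate}
\item[(i)] $|c_{\alpha\beta}|\le e^{\sqrt N/4}$ for all $\alpha$ and $\beta$;
\item[(ii)] for $0\le m,k\le\sqrt N$,
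\[
\Phi_{mk}:=\sum_{|\alpha|=m,\ |\beta|=k}\alpha!\,\beta!\,|c_{\alpha\beta}|^2
\le\Gamma^2\,\frac{N^mN'^k}{m!\,k!}\,;
\]
\item[(iii)] $G$ has no zeros in the polydisc $\mathcal D$ given by
\[
|z_i|\le4W\sqrt{\log N}/N,\qquad |w_j|\le4W\sqrt{\log N'}/N'.
\]
\end{enumerate}
Then, with an absolute implied constant,
\[
\frac1{NN'}\sum_{i,j}\Bigl|\frac{\partial^2\log G}{\partial z_i\partial w_j}(0)\Bigr|
\ll\frac{N^{1/6}}{W^{2/3}}+\frac{N^{1/2}}{W^2}\Bigl(1+\log\frac{\Gamma}{|G(0)|}\Bigr).
\]
\end{lemma}

\begin{remark}
On a polydisc with $\ell^1$ radius $W$, the logarithm of $|G|$ may be as large as $W$,
and that bound is too weak. We choose $z$ and $w$ at random, so that they are correlated
enough to detect the second derivatives, while each of them separately is spread out
enough to produce cancellation in $G$.
\end{remark}

\begin{proof}
Denote the second derivatives by $B_{ij}$, and put $S=\sum|B_{ij}|$. Choose a matrix $E$
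with entries of modulus one such that $\langle B,E\rangle:=\sum B_{ij}E_{ij}=S$. Write its
singular value decomposition as $E=\sum_{l=1}^N\lambda_lu_lv_l^{\mathsf T}$, with
orthonormal families $(u_l)$ and $(v_l)$. The norms of the rows and columns of $E$ give
\begin{equation}\label{rows}
\sum_l\lambda_l^2|u_l(i)|^2=N',\qquad\sum_l\lambda_l^2|v_l(j)|^2=N,\qquad
\sum_l\lambda_l^2=NN' .
\end{equation}
For $r=N,N/4,N/16,\dots$ put $\mu_r=\sqrt{NN'/r}$. Let $I_N$ be the set of $l$ with
$\lambda_l\le2\mu_N$. For $r<N$, let $I_r$ be the set of $l$ with
$\mu_r<\lambda_l\le2\mu_r$. These sets partition the indices, and \eqref{rows} shows that
\[
|I_r|\le r,\qquad\sum_{l\in I_r}|u_l(i)|^2\le\frac rN .
\]
(Both bounds are trivial for $r=N$.) Put
$E_r=\sum_{l\in I_r}\lambda_lu_lv_l^{\mathsf T}$.

\emph{The random point.} Fix $r$ with $I_r$ non-empty. Let $X$ and $Y$ be the matrices with
columns
\[
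\frac{W}{\sqrt{rN}}\,u_l\qquad\text{and}\qquad
\frac{W}{\sqrt{rN'}}\,\frac{\lambda_l}{\mu_r}\,v_l\qquad(l\in I_r).
\]
Their operator norms satisfy $\|X\|\le W/\sqrt{rN}$ and $\|Y\|\le2W/\sqrt{rN'}$. The rows
of $X$ have Euclidean norm at most $W/N$, and those of $Y$ at most $W/N'$.

Let $\xi=(\xi_l)_{l\in I_r}$ be uniformly distributed on the unit torus, and put $z=X\xi$
and $w=Y\overline\xi$. By the Cauchy--Schwarz inequality, $\|z\|_1\le W$ and
$\|w\|_1\le2W$. Since $\E z_iw_j=(XY^{\mathsf T})_{ij}$, the random variable
$Z=\sum B_{ij}z_iw_j$ satisfies
\begin{equation}\label{signal}
\E Z=\frac{W^2}{\sqrt r\,NN'}\,\langle B,E_r\rangle .
\end{equation}
Let $\mathcal G$ be the event that $(z,w)\in\mathcal D$. Hoeffding's inequality gives
$\mathbb P(|z_i|>tW/N)\le4e^{-t^2/4}$, and similarly for $w_j$. So $\mathcal G$ fails with
probability at most $8N^{-3}$. As $\E|z_i|^4\le2(W/N)^4$ and $\E|w_j|^4\le2(W/N')^4$, we
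get
\begin{equation}\label{bad}
\E\bigl(|Z|\,1_{\mathcal G^c}\bigr)\le4N^{-3/2}\,\frac{W^2}{NN'}\,S .
\end{equation}

\emph{The size of $G$.} Let $G_{mk}$ be the part of $G$ of degree $m$ in $z$ and $k$ in
$w$. The radii of $\mathcal D$ are at most $1/4$. Hence on $\mathcal G$, by (i),
\[
\sum_{\max(m,k)>\sqrt N}|G_{mk}(z,w)|
\le\frac{e^{\sqrt N/4}}{2^{\sqrt N}}\prod_i\frac1{1-2|z_i|}\prod_j\frac1{1-2|w_j|}
\le\frac{e^{\sqrt N/4+12W}}{2^{\sqrt N}}\le1 .
\]
Now let $m,k\le\sqrt N$, and write
$G_{mk}(X\xi,Y\eta)=\sum d_{\gamma\delta}\xi^\gamma\eta^\delta$ in independent variables
$\xi$ and $\eta$. The quantity $\Phi_{mk}$ is $m!\,k!$ times the squared Euclidean norm
of the tensor, symmetric in each group of indices, that represents $G_{mk}$. The
substitution applies $(X^{\mathsf T})^{\otimes m}\otimes(Y^{\mathsf T})^{\otimes k}$ to
this tensor. Therefore
\[
\Psi:=\sum\gamma!\,\delta!\,|d_{\gamma\delta}|^2\le\|X\|^{2m}\|Y\|^{2k}\Phi_{mk}
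\le\Gamma^2\,\frac{(4W^2/r)^{m+k}}{m!\,k!}.
\]
Since $\sum_{|\gamma|=m}1/\gamma!\le r^m/m!$, the Cauchy--Schwarz inequality in $\gamma$
and orthogonality in $\delta$ give
\[
\E|G_{mk}(z,w)|^2\le\frac{r^m}{m!}\sum_\gamma\gamma!\,
\E\Bigl|\sum_\delta d_{\gamma\delta}\overline\xi^{\,\delta}\Bigr|^2\le\frac{r^m}{m!}\Psi .
\]
Exchanging $\gamma$ and $\delta$ gives the bound $(r^k/k!)\Psi$. Taking the geometric mean
of the two bounds, we find
\[
\E|G_{mk}(z,w)|\le\Gamma\,\frac{(2Wr^{-1/4})^{m+k}}{(m!\,k!)^{3/4}} .
\]
By H\"older's inequality, $\sum_mx^m/m!^{3/4}\le2\exp((2x)^{4/3})$. So the random variable
$\Xi=1+\sum_{m,k\le\sqrt N}|G_{mk}(z,w)|$, which exceeds $|G(0)|$, satisfies
\[
\E\Xi\le5\Gamma\exp\bigl(2(4W)^{4/3}r^{-1/3}\bigr).
\]

\emph{Conclusion.} On $\mathcal G$, the function $(t,u)\mapsto\log G(tz,uw)$ is holomorphic
near the closed unit bidisc. Its real part is at most $\log\Xi$, and its coefficient of
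$tu$ is $Z$. Carath\'eodory's inequality gives $|Z|\le2\log(\Xi/|G(0)|)$. By concavity of
the logarithm,
\[
\E\bigl(|Z|\,1_{\mathcal G}\bigr)\ll W^{4/3}r^{-1/3}+\Delta,\qquad
\Delta:=1+\log\frac\Gamma{|G(0)|}.
\]
With \eqref{signal} and \eqref{bad} this yields
\[
|\langle B,E_r\rangle|\le4\sqrt r\,N^{-3/2}S
+O\Bigl(NN'\Bigl(\frac{r^{1/6}}{W^{2/3}}+\frac{r^{1/2}\Delta}{W^2}\Bigr)\Bigr).
\]
Sum over $r$. The left side sums to at least $S$, and the first term on the right to at
most $8S/N\le S/2$. The lemma follows.
\end{proof}

For $P\ge2$, let $\zeta=\zeta(P,\theta)$ be the random point whose coordinates $\zeta_p$,
$p\le P$, are independent and uniform on the circles $|\zeta_p|=\frac45p^{-\theta}$, and
whose other coordinates are zero. Put $\delta=\delta(P)=1/(20\log P)$.

\begin{lemma}\label{lem3}
If $\phi(z)=\sum\phi_mz^m$ converges absolutely at $\zeta$, then, with an absolute
constant,
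\[
\sum_{P^+(m)\le P}\frac{|\phi_m|}{m^{\theta+1/2-\delta}}\ll(\log P)^2\,\E|\phi(\zeta)| .
\]
\end{lemma}

\begin{proof}
Helson's inequality \cite{He} states that
$(\sum|c_m|^2/\tau(m))^{1/2}\le\|\sum c_mz^m\|_{L^1}$ on the unit torus. Apply it with
$c_m=\phi_m(4/5)^{\Omega(m)}m^{-\theta}$, where $\Omega$ counts prime factors with
multiplicity. By the Cauchy--Schwarz inequality, it remains to note that
$(5/4)^2p^{2\delta}\le7/4$ for $p\le P$, so that
\[
\sum_{P^+(m)\le P}\frac{\tau(m)(5/4)^{2\Omega(m)}}{m^{1-2\delta}}
\le\prod_{p\le P}\Bigl(1-\frac7{4p}\Bigr)^{-2}\ll(\log P)^4 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem4}
Let $1/2\le\theta\le3/4$. Suppose that $|a_n|\le K\tau(n)^A$ with $A\ge0$, and that
\eqref{bn} holds. There is a $P_0$ such that, for $P_0\le P\le Q$,
\[
\sum_{p\le P}\ \sum_{q\le Q}\ \sum_{P^+(m)\le P}\frac{|b_{pqm}|}{m^{\theta+1/2-\delta}}
\ll\pi(P)\,\pi(Q)\,P^{2\theta/3-1/2}(\log P)^5 .
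\]
\end{lemma}

\begin{proof}
We use the variables attached to the primes up to $Q$. Let $N=\pi(P)$, $N'=\pi(Q)$ and
$C=100\cdot2^A$. For $z=(z_p)_{p\le P}$, extended by zeros, and $w=(w_q)_{q\le Q}$, put
\[
G(z,w)=f\bigl(\zeta+(z+w)/C\bigr).
\]
We apply Lemma \ref{lem2} to $G$ for each value of $\zeta$.

Let $\gamma=\alpha+\beta$ and $n=\prod p^{\gamma_p}$. The Taylor coefficients of $G$ are
\[
c_{\alpha\beta}=C^{-|\gamma|}\prod_p\binom{\gamma_p}{\alpha_p}
\sum_{P^+(m)\le P}a_{mn}\prod_p\binom{v_p(m)+\gamma_p}{\gamma_p}\zeta^m .
\]
We have $\tau(mn)\le\tau(m)2^{|\gamma|}$, $\binom{\gamma_p}{\alpha_p}\le2^{\gamma_p}$ and
$\binom{j+g}{g}\le(5/4)^j5^g$. So the term with index $m$ contributes at most
$K10^{-|\gamma|}\tau(m)^Am^{-1/2}$ in modulus. By the triangle inequality and by
orthogonality, respectively,
\[
|c_{\alpha\beta}|\le\exp\bigl(O(\sqrt P/\log P)\bigr),\qquad
\E|c_{\alpha\beta}|^2\ll100^{-|\gamma|}(\log P)^{4^A}.
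\]
The first bound gives (i) for large $P$.

For (ii), let $1\le m\le\sqrt N$ and $t=m/(2N)$. Then $mt\le1/2$, so
$\sum_{j=1}^mj!\,t^j\le2t$, and
\[
\sum_{|\alpha|=m}\alpha!\le t^{-m}(1+2t)^N\le\frac{(2eN)^m}{m!}.
\]
The same holds for $\beta$, with $N'$ in place of $N$. Hence (ii) holds with
\[
\Gamma^2:=1+\sum_{m,k\le\sqrt N}\frac{m!\,k!\,\Phi_{mk}}{N^mN'^k},
\qquad\text{and}\qquad\E\Gamma^2\ll(\log P)^{4^A}.
\]
Since $\E\log|G(0)|=\E\R L(\zeta)=0$, it follows that
$\E\log(\Gamma/|G(0)|)\ll\log\log P$.

The function $G$ has no zeros for $|z_p|\le P^{-\theta}$ and $|w_q|\le Q^{-\theta}$. Take
$W=cP^{1-\theta}(\log P)^{-3/2}$ with $c>0$ small. By Chebyshev's bounds, and because
$x^{1-\theta}(\log x)^{-3/2}$ increases for large $x$, condition (iii) holds and
$W\le\sqrt N/30$.

We now average the conclusion of Lemma \ref{lem2} over $\zeta$. As
$2\theta-3/2\le2\theta/3-1/2$, we obtain
\[
\sum_{p\le P}\sum_{q\le Q}\E\Bigl|\frac{\partial^2L}{\partial z_p\partial z_q}(\zeta)\Bigr|
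\ll NN'P^{2\theta/3-1/2}(\log P)^3 .
\]
The coefficient of $z^m$ in $\partial^2L/\partial z_p\partial z_q$ is a positive integer
multiple of $b_{pqm}$, also when $p=q$. Lemma \ref{lem3} completes the proof.
\end{proof}

\section{Proof of Theorems 1 and 2}

We may take $P_0$ to be a power of $2$. Every composite $n$ can be written as $n=pqm$ with
$q=P^+(n)$, $p=P_2(n)$ and $P^+(m)\le p$. We say that $n$ has \emph{type} $(P,Q)$ if $P$
and $Q$ are the least powers of $2$ with $P\ge\max(p,P_0)$ and $Q\ge\max(q,P_0)$. Then
$P\le Q$ and $pq\ge PQ/P_0^2$. Under the hypotheses of Lemma \ref{lem4} with $\theta=1/2$,
\begin{equation}\label{type}
\sum_{n=pqm\text{ of type }(P,Q)}\frac{|b_n|}{m^{1-\delta}}
\ll\frac{PQ}{\log Q}\,P^{-1/6}(\log P)^4 .
\end{equation}

We first prove Theorem \ref{thm1}(ii). Lemma \ref{lem1} gives \eqref{bn}, so \eqref{type}
applies. If $n\le x$ has type $(P,Q)$, then $1\le m\le U:=P_0^2x/(PQ)$. Also
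$\log x\ll(1+\log U)\log Q$. Multiplying \eqref{type} by $U^{1-\delta}$, we see that these
$n$ contribute
\[
\ll x\,(1+\log U)\,U^{-\delta}P^{-1/6}(\log P)^4
\]
to $\sum|\Lambda_F(n)|$. For fixed $P$, the values $U\ge1$ lie in a geometric progression
of ratio $2$, so the sum of $(1+\log U)U^{-\delta}$ is $\ll\delta^{-2}\ll(\log P)^2$.
Summing over the powers of two $P>y$ proves (ii).

For part (i), note that the sequence $a_nn^{-\eps}$ is bounded, and that the logarithm of
its Dirichlet series has coefficients $b_nn^{-\eps}$, which satisfy \eqref{bn}. The
argument just given applies to this sequence. Since we may assume $y\le x$ and $\eps$ is
arbitrary, this gives the first estimate in (i).

For the second, we use the submultiplicative norms
\[
\Bigl\|\sum c_nn^{-s}\Bigr\|_\sigma=\sum|c_n|n^{-\sigma}.
\]
Let $F_y$ be the part of $F$ supported on integers with no prime factor $\le y$, and let
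$E_y=\prod_{p>y}\sum_{j\ge0}a_{p^j}p^{-js}$. Then $F_y=E_ye^R$, where $R$ is the sum of
$b_nn^{-s}$ over those of these integers that are not prime powers. With $\sigma=1+\eps$,
the first estimate and partial summation give $\|R\|_\sigma\ll y^{-1/6}$. Also
$\|E_y\|_\sigma\ll1$. Hence
\[
\|F_y-E_y\|_\sigma\le\|E_y\|_\sigma\bigl(e^{\|R\|_\sigma}-1\bigr)\ll y^{-1/6},
\]
which implies the second estimate.

For Theorem \ref{thm2}, apply Lemma \ref{lem4} to the sequence $a_nn^{-\eps}$ with $P=Q=x$,
and keep only the terms $m=1$. This handles the pairs $p\ne q$. The pairs $p=q$ contribute
$O(x^{1+\eps})$.

\section{Preparation for Theorem 3}

In this section and the next, $\theta=1/2$, and $D(\kappa)$ is the polydisc
$|z_p|\le\kappa p^{-1/2}$ in the variables under consideration.

\begin{lemma}\label{lem5}
Let $\phi=\sum\phi_nz^n$ be a function of finitely many variables, holomorphic near
$D(0.85)$. If $\R\phi\ge0$ on $D(0.85)$, then $\sum_{n>1}|\phi_n|/n\ll\R\phi(0)$. In
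general, $\sum_n|\phi_n|/n\ll\max_{D(0.85)}|\phi|$. The implied constants are absolute.
\end{lemma}

\begin{proof}
Suppose $\R\phi\ge0$. Let $P\ge2$ be a power of $2$ and $\zeta=\zeta(P,1/2)$. For any
numbers $e_p$ of modulus one, the points $\zeta+t(e_p)_{p\le P}/(20\sqrt P)$ with $|t|\le1$
lie in $D(0.85)$. Carath\'eodory's inequality in $t$, with a suitable choice of the $e_p$,
gives
\[
\sum_{p\le P}\Bigl|\frac{\partial\phi}{\partial z_p}(\zeta)\Bigr|\le40\sqrt P\,\R\phi(\zeta).
\]
Take expectations and apply Lemma \ref{lem3} to each derivative. It follows that the $n$
with $P/2<P^+(n)\le P$ contribute $\ll P^{-1/2}(\log P)^2\R\phi(0)$ to $\sum|\phi_n|/n$.
Summing over $P$ proves the first assertion. Applying it to $\max|\phi|-\phi$ proves the
second.
\end{proof}

Assume now the hypotheses of Theorem \ref{thm3}. Let $Q_0\ge P_0$ be a large power of $2$.
For a prime $q>Q_0$, let $Q$ be the power of $2$ with $Q/2<q\le Q$, and put
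\[
y=\sqrt{\log Q},\qquad\rho_q(z)=\sum_{P^+(m)\le y}b_{qm}z^m .
\]
This is a function of the $z_p$ with $p\le y$, and $\rho_q(0)=a_q$. Write
$u_+=\max(u,0)$.

\begin{lemma}\label{lem6}
Let $\eta_q=\max_{D(0.9)}(|\rho_q|-M(q))_+$. Then $\sum_{q>Q_0}\eta_q/q<\infty$.
\end{lemma}

\begin{proof}
Let $J$ be the set of primes in $(Q/2,Q]$. Consider $f(z,w)$ and $L(z,w)$ with
$z=(z_p)_{p\le y}$ and $w=(w_q)_{q\in J}$, so that
$\rho_q(z)=\partial L/\partial w_q(z,0)$. Since $a_n\ll M(n)$ and $M$ is multiplicative,
we have, for $z\in D(1)$ and $|w_q|\le Q^{-1/2}$,
\begin{equation}\label{growth}
\log|f(z,w)|\le\sum_{q\in J}M(q)|w_q|+O(y).
\end{equation}
As $L(0,0)=0$, Carath\'eodory's inequality shows that $L(z,0)\ll y$ on $D(0.95)$.

Fix $z\in D(0.95)$. Let $J'$ be the set of $q\in J$ with $|\rho_q(z)|>M(q)$, and put
$V=\sum_{q\in J'}M(q)\ll Q$. Let $e_q=|\rho_q(z)|/\rho_q(z)$ for $q\in J'$, and $e_q=0$
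otherwise. The function
\[
h(t)=L(z,te)-L(z,0)=\sum_{j\ge1}h_jt^j
\]
is holomorphic for $|t|\le R:=Q^{-1/2}/2$, and $h_1=\sum_{q\in J'}|\rho_q(z)|$. By
\eqref{growth}, $\R h(t)\le V|t|+O(y)$. Carath\'eodory's inequality therefore gives
$|h_j|R^j\ll Q^{1/2}$. At $t=Q^{-3/4}$ the terms with $j\ge2$ sum to $O(1)$, so
$h_1t\le Vt+O(y)$. In other words,
\[
\sum_{q\in J}\bigl(|\rho_q(z)|-M(q)\bigr)_+\ll yQ^{3/4}\qquad(z\in D(0.95)).
\]
Each summand is subharmonic in each variable. By the Poisson formula, its maximum on
$D(0.9)$ is at most $37^{\pi(y)}$ times its mean on the torus $|z_p|=0.95p^{-1/2}$. Hence
$\sum_{q\in J}\eta_q\ll37^yyQ^{3/4}\ll Q^{4/5}$, and the lemma follows.
\end{proof}

\section{Proof of Theorem 3}

Let $\rho_q[s]$ denote the Dirichlet series obtained by putting $z_p=p^{-s}$ in $\rho_q$,
and write
\[
\log F(s)=\sum_{q>Q_0}q^{-s}\rho_q[s]+R(s).
\]
We claim that $\|R\|_1<\infty$. The terms of $R$ with $P^+(n)\le Q_0$ form an absolutely
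convergent series at $s=1$, by \eqref{bn}. Every other term has a type $(P,Q)$ with
$P>\sqrt{\log Q}$. By \eqref{type}, these terms contribute
\[
\ll\sum_Q\frac1{\log Q}\sum_{P>\sqrt{\log Q}}P^{-1/6}(\log P)^4
\ll\sum_Q(\log Q)^{-15/14},
\]
which is finite because $Q$ runs through powers of $2$.

Put $\mu_q=M(q)+\eta_q$ and $d_q=\mu_q-|a_q|$. Then $|\rho_q|\le\mu_q$ on $D(0.9)$, and in
particular $d_q\ge0$. We distinguish two cases.

Suppose first that $\sum d_q/q<\infty$. Choose $\omega_q$ of modulus one with
$\omega_qa_q=|a_q|$. Lemma \ref{lem5}, applied to $\mu_q-\omega_q\rho_q$, gives
$\|\rho_q[s]-a_q\|_1\ll d_q$. Together with $\|R\|_1<\infty$, this proves the first half of
\eqref{euler}. The second half follows from Lemma \ref{lem6}, since
$\bigl|M(q)-|a_q|\bigr|\le d_q+\eta_q$.

Suppose next that $\sum d_q/q=\infty$. Let $\kappa=0.85/0.9=17/18$. If $\mu_q>0$, put
$u=|a_q|/\mu_q$. The Schwarz--Pick lemma on complex lines through the origin gives
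\[
\max_{D(0.85)}|\rho_q|\le\mu_q\,\frac{u+\kappa}{1+u\kappa}\le\mu_q-\frac{d_q}{35}=:\nu_q .
\]
The resulting bound is trivial if $\mu_q=0$. By the second part of Lemma \ref{lem5},
\[
\bigl\|\rho_{q_1}[s]\cdots\rho_{q_k}[s]\bigr\|_1\ll\nu_{q_1}\cdots\nu_{q_k},
\]
with a constant independent of $k$. Expanding the exponential, we get for $\sigma>1$
\[
\|F\|_\sigma\ll e^{\|R\|_1}\exp\Bigl(\sum_{q>Q_0}\frac{\nu_q}{q^\sigma}\Bigr).
\]
Take $\sigma=1+1/\log x$. Then $\sum M(q)q^{-\sigma}\le\log\Pi(x)+O(1)$ and
$\sum\eta_qq^{-\sigma}\ll1$, while $\sum d_qq^{-\sigma}\to\infty$ with $x$. Therefore
\begin{equation}\label{logmean}
\sum_{n\le x}\frac{|a_n|}n=o(\Pi(x)).
\end{equation}
Theorem \ref{thm1}(ii) with $y=1$, and Chebyshev's bound for the primes, give
$\sum_{n\le x}|\Lambda_F(n)|\ll x$. Using $a_n\log n=\sum_{md=n}a_m\Lambda_F(d)$ and
$\log(x/n)\le x/n$, we find
\[
(\log x)\sum_{n\le x}|a_n|
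\le\sum_{m\le x}|a_m|\Bigl(\frac xm+\sum_{d\le x/m}|\Lambda_F(d)|\Bigr)
\ll x\sum_{m\le x}\frac{|a_m|}m .
\]
By \eqref{logmean}, this is the first alternative of Theorem \ref{thm3}. The theorem is
proved.

To deduce the Corollary, take $M=1$, so that $\Pi(x)\asymp\log x$. If $F$ had few zeros to
the right of $1/2$, then \eqref{euler} would hold. Choosing $g(p)$ of modulus one with
$a_p=|a_p|g(p)$, we would obtain the excluded factorization. So both (a) and (b) fail for
some $\sigma>1/2$, which gives the two assertions.

\section{Proof of Theorem 4}

(i) Let $P=4^j$ with $j\ge j_0$, where $j_0$ is large. Let $I$ and $J$ be the sets of
primes in $(P/2,P]$ and $(P,2P]$. There are signs $e_{pq}=\pm1$, for $p\in I$ and $q\in J$,
with the following two properties, in which $C$ is an absolute constant. First,
\begin{equation}\label{sub}
\Bigl|\sum_{p,q}e_{pq}z_pw_q\Bigr|\le Ck^{3/2}\sqrt{\log P}
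\end{equation}
whenever $|z_p|,|w_q|\le1$ and each of $z$, $w$ has at most $k$ non-zero coordinates.
Second,
\begin{equation}\label{vert}
\Bigl|\sum_{p,q}\frac{e_{pq}}{(pq)^{\sigma+it}}\Bigr|\le CP^{1-2\sigma}\sqrt{\log(P+|t|)}
\qquad(1/2\le\sigma\le2,\ t\in\mathbb R).
\end{equation}

Indeed, take the signs at random. For \eqref{sub} it suffices, at the cost of a factor $4$,
to treat coordinates in $\{0,\pm1\}$. There are at most $(3P)^{2k}$ such pairs $(z,w)$, and
by Hoeffding's inequality each fails with probability at most $P^{-10k}$ if $C$ is large.
For \eqref{vert} it suffices, by the trivial bound for the derivative, to treat a grid of
mesh $P^{-3}$. Each grid point fails with probability at most $(P+|t|)^{-10}$. In both
cases the total probability of failure is less than $1/2$.

Put $\beta_j=P^{2\theta/3-1/2}(\log P)^{-2}$ and
$K_j=\lfloor P^{1-4\theta/3}(\log P)^2\rfloor$, and define
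\[
u_j(s)=\beta_j\sum_{p,q}\frac{e_{pq}}{(pq)^s},\qquad
F_j=\sum_{k=0}^{K_j}\frac{u_j^k}{k!},\qquad F=\prod_{j\ge j_0}F_j .
\]
A term of $u_j^k$ involves at most $k$ primes from each of $I$ and $J$. By \eqref{sub} and
Cauchy's estimate, the coefficients of $u_j^k/k!$ for $1\le k\le K_j$ have modulus at most
\[
\frac{(C\beta_jk^{3/2}\sqrt{\log P})^k}{k!}\le\bigl(eC\beta_j\sqrt{k\log P}\bigr)^k\le1 .
\]
Different $k$ give different numbers of prime factors, and different $j$ give different
primes. So $|a_n|\le1$ for all $n$.

For $\R s\ge\theta$, the bound \eqref{sub} with $k=P$ gives
$u_j(s)\ll\beta_jP^{3/2-2\theta}\sqrt{\log P}$, so that $|u_j(s)|\le K_j/10$. Then
\[
|F_j-e^{u_j}|\le2(e/10)^{K_j+1}<e^{-K_j/10}\le|e^{u_j}|,
\]
and $F_j(s)\ne0$. By \eqref{vert}, and the trivial bound for $\R s\ge2$, the series
$\sum_j|u_j(s)|$ converges locally uniformly in $\R s>1/2$. It is
$\ll_\sigma\sqrt{\log(|\I s|+2)}$ in $\R s\ge\sigma>1/2$. Since
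$|F_j-1|\le e^{|u_j|}-1$, the function $F$ is holomorphic, zero-free and of finite order to
the right of $\theta$.

Finally, $a_p=0$ for all primes, and $b_{pq}=a_{pq}=\pm\beta_j$ for $p\in I$, $q\in J$.
These pairs contribute $\gg P^{3/2+2\theta/3}(\log P)^{-4}$ to the sum in Theorem
\ref{thm2} when $x\ge2P$. For $\theta=1/2$, $x=2P^2$ and $y=P/2$, they contribute
$\gg xy^{-1/6}(\log x)^{-4}$ to both sums in Theorem \ref{thm1}.

\medskip
(ii) Choose $k\ge2$ with $\theta>\frac12+\frac1{2k}$, and a large power of two $n_0$. Let
$\mathcal S$ be the set of $n>n_0$ with $P^+(n)\le n^{1/k}$. By Dickman's theorem,
$\mathcal S$ has positive lower density. We take $a_1=1$, $a_n=\pm1$ for $n\in\mathcal S$,
and $a_n=0$ otherwise.

The Kahane--Salem--Zygmund inequality \cite[Ch.~6, Theorem 3]{Ka} says that the signs in a
polynomial $\sum\pm c_\alpha z^\alpha$, of degree at most $d\ge2$ in $N$ variables, can be
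chosen so that its maximum on the unit polydisc is
$O\bigl((N\log d\sum|c_\alpha|^2)^{1/2}\bigr)$. Apply this to
$\sum_{X<n\le2X}a_nn^{-\theta}z^n$ for each power of two $X\ge n_0$, and put
$z_p=p^{\theta-s}$. We get
\[
\sum_{X<n\le2X}\frac{a_n}{n^s}\ll X^{1/2+1/(2k)-\theta}\sqrt{\log\log X}
\qquad(\R s\ge\theta).
\]
Summing over $X$ shows that $F$ is holomorphic in $\R s>\theta$, with $|F-1|\le1/2$ there
if $n_0$ is large.

Since $\mathcal S$ has positive lower density and $a_p=0$ for all $p$, both alternatives in
Theorem \ref{thm3} fail for $M=1$. Next let $P$ be large, and let $n$ be a product of $k+1$
primes from $(P/2,P]$. Then $n\in\mathcal S$. Every element of $\mathcal S$ has at least
$k$ prime factors, so $n$ is not a product of two or more of them. Hence $b_n=a_n=\pm1$.
With $x=P^{k+1}$ and $y=P/2$, both sums in Theorem \ref{thm1} are therefore
$\gg x(\log x)^{-k-1}$. This concludes the proof.

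\begin{remark}
The other restrictions in our theorems are also needed. The argument for \eqref{vert},
applied to dyadic blocks of primes, gives signs $e_p$ such that $\sum e_pp^{-s}$ is
holomorphic and $\ll_\sigma\sqrt{\log(|\I s|+2)}$ in each half-plane $\R s\ge\sigma>1/2$.
The three series
\[
(1+6^{-s})\prod_p\Bigl(1-\frac{e_p}{p^s}\Bigr)^{-1},\qquad
\prod_{p>2}\Bigl(1-\frac{e_p}{(2p)^s}\Bigr)^{-1},\qquad
\exp\Bigl(\Bigl(\sum_p\frac{e_p}{p^s}\Bigr)^2\Bigr)
\]
are then zero-free and of finite order to the right of $1/2$. The first shows that the
factor $H$ cannot be dropped from the Corollary. The second has coefficients in
$\{0,\pm1\}$ and $b_{2p}=\pm1$ for all odd $p$. So $\Lambda_F$ need not be concentrated on
the primes themselves, and the first alternative in Theorem \ref{thm3} cannot be dropped.
The third has $b_{pq}=\pm2$ for all $p\ne q$, so the Ramanujan bound cannot be dropped.
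\end{remark}

\begin{thebibliography}{99}

\bibitem{AASV} Y. Alimohammadi, N. Anari, K. Shiragur and T.-D. Vuong, Fractionally
log-concave and sector-stable polynomials: counting planar matchings and more,
Proc. STOC 2021.

\bibitem{BCQ} R. Balasubramanian, B. Calado and H. Queff\'elec, The Bohr inequality for
ordinary Dirichlet series, Studia Math. 175 (2006), 285--304.

\bibitem{BH} H. F. Bohnenblust and E. Hille, On the absolute convergence of Dirichlet
series, Ann. of Math. 32 (1931), 600--622.

\bibitem{BT} A. R. Booker and F. Thorne, Zeros of $L$-functions outside the critical strip,
Algebra Number Theory 8 (2014), 2027--2042; corrected version, arXiv:1306.6362.

\bibitem{CLV} Z. Chen, K. Liu and E. Vigoda, Spectral independence via stability and
applications to Holant-type problems, Proc. FOCS 2021.

\bibitem{DH} H. Davenport and H. Heilbronn, On the zeros of certain Dirichlet series I, II,
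J. London Math. Soc. 11 (1936), 181--185, 307--312.

\bibitem{Fa} D. W. Farmer, Currently there are no reasons to doubt the Riemann Hypothesis,
arXiv:2211.11671.

\bibitem{He} H. Helson, Hankel forms and sums of random variables, Studia Math. 176 (2006),
85--92.

\bibitem{KK} J. Kaczorowski and M. Kulas, On the non-trivial zeros off the critical line
for $L$-functions from the extended Selberg class, Monatsh. Math. 150 (2007), 217--232.

\bibitem{Ka} J.-P. Kahane, Some Random Series of Functions, 2nd ed., Cambridge Univ. Press,
1985.

\bibitem{MS} M. Michelen and J. Sahasrabudhe, Central limit theorems and the geometry of
polynomials, arXiv:1908.09020.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, Multiplicative Number Theory I, Cambridge
Univ. Press, 2007.

\bibitem{Ri} M. Righetti, Zeros of combinations of Euler products for $\sigma>1$,
Monatsh. Math. 180 (2016), 337--356.

\bibitem{SW} E. Saias and A. Weingartner, Zeros of Dirichlet series with periodic
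coefficients, Acta Arith. 140 (2009), 335--344.

\bibitem{Sel} A. Selberg, Old and new conjectures and results about a class of Dirichlet
series, Proc. Amalfi Conference on Analytic Number Theory (1989), Univ. Salerno, 1992,
367--385.

\bibitem{Ti} E. C. Titchmarsh, The Theory of the Riemann Zeta-Function, 2nd ed., Oxford
Univ. Press, 1986.

\end{thebibliography}
\end{document}
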